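\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bo}{\ensuremath{\mathrm{box}}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Boxicity, isometric cycles, and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A graph has boxicity at most $d$ if it is the intersection graph of
  axis-parallel boxes in $\RR^d$. Thomassen showed that three
  dimensions suffice for planar graphs, and Esperet and Joret deduced
  that $5g+3$ suffice for graphs on a surface of genus $g$. This note
  gives a short proof of the latter theorem, with the better bound
  $3g+3$. The main step is that deleting an isometric cycle from any
  graph lowers its boxicity by at most three.
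\end{abstract}
\maketitle

\section{Introduction}

A \emph{$d$-box representation} of a graph\footnote{We consider only
  finite simple graphs.} $G$ assigns to each vertex a product of $d$
closed real intervals, so that two distinct vertices are adjacent
exactly when their boxes meet. The smallest $d\ge 1$ for which there
is such a representation is the \emph{boxicity} of $G$, written
$\bo(G)$. This parameter goes back to Roberts~\cite{Rob69}.

Thomassen~\cite{Tho86} showed that $\bo(G)\le 3$ whenever $G$ is
planar. Starting from this result, Esperet and Joret~\cite{EJ13}
obtained the bound $5g+3$ for graphs embeddable in a surface of genus
$g$, orientable or not. By a separate argument they obtained the bound
7 for the torus, which Esperet~\cite{Esp17} later lowered to 6. For
large $g$ the growth is sublinear: Esperet~\cite{Esp16} gave an upper
bound of $O(\sqrt{g}\log g)$ and a lower bound of
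$\Omega(\sqrt{g\log g})$, and Scott and Wood~\cite{SW20} matched the
lower bound. These asymptotic results need heavier tools, and do not
yield $5g+3$ when $g$ is small.

The proof in~\cite{EJ13} is an induction on the genus in which a
shortest noncontractible cycle is deleted. The graph is first extended
to a triangulation, and short cycles are treated separately. For a
long cycle, the neighbors of the cycle are sorted into four types and
placed in an explicit arrangement of rectangles. Two further lemmas
correct the adjacencies among these neighbors and join the arrangement
to the rest of the graph, at a total cost of five dimensions.

In this note we keep the induction of Esperet and Joret, with
Thomassen's theorem as its base case, and replace all the steps just
described by three orderings of the vertices. The same orderings work
for cycles of every length, and they are checked by computing one
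distance. We obtain $\bo(G)\le 3g+3$ for every $g\ge 0$, which
contains both the bound $5g+3$ and the bound 6 for the torus. Apart
from Thomassen's theorem, the proof uses only elementary topology of
surfaces.

The closest precursor of our construction is a lemma of
Esperet~\cite[Lemma~11 of the arXiv version]{Esp17}. It gives an
explicit 3-box representation of any graph made of a clique and an
induced path, provided that the neighbors on the path of each vertex
of the clique lie among three consecutive vertices. Along a path, our
orderings follow essentially the same odd--even pattern as his
boxes. The additional observation here is that the two vertices which
must be removed to open the cycle into such a path cost no extra
dimension.

\section{Boxicity and isometric cycles}\label{sec:iso}

We write $N[v]$ for the set consisting of a vertex $v$ and its
neighbors, $d_G$ for the distance in $G$, and $G\setminus X$ for the
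result of deleting a set $X$ of vertices from $G$. A linear ordering
of $V(G)$ \emph{separates} two vertices if they can be named $u$ and
$v$ so that $v$ precedes every vertex of $N[u]$.

The following way of turning orderings into intervals is standard; see
Olariu~\cite{Ola91} for the underlying description of interval graphs,
and~\cite{CS25,MM26} for applications to boxicity.

\begin{lem}\label{lem:ord}
  Let $X\subseteq V(G)$. Suppose that there are $t$ orderings of
  $V(G)$ such that any two distinct non-adjacent vertices, at least
  one of which is in $X$, are separated by one of these
  orderings. Then $\bo(G)\le \bo(G\setminus X)+t$.
\end{lem}

\begin{proof}
  Given an ordering, let $\sigma(v)$ be the position of $v$ in it, and
  assign to $v$ the interval
  \[
    \Big[\min_{w\in N[v]}\sigma(w),\ \sigma(v)\Big].
  \]
  If $uv$ is an edge with $\sigma(u)<\sigma(v)$, then the intervals of
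  $u$ and $v$ both contain $\sigma(u)$. If $v$ precedes all of $N[u]$,
  then the interval of $v$ ends before that of $u$ begins.

  Take a representation of $G\setminus X$ in $\bo(G\setminus X)$
  dimensions, and give the vertices of $X$ a common box containing all
  the others. Add one coordinate for each of the $t$ orderings, using
  the intervals above. The boxes of adjacent vertices meet. The boxes
  of two non-adjacent vertices are disjoint in an old coordinate if
  both are outside $X$, and in a new coordinate otherwise.
\end{proof}

A cycle $C$ of $G$ is \emph{isometric} if $d_C(x,y)=d_G(x,y)$ for all
$x,y\in V(C)$. In particular, such a cycle has no chord. The next
lemma is the main step, and it involves no embedding.

\begin{lem}\label{lem:iso}
  If $C$ is an isometric cycle of a graph $G$, then
  $\bo(G)\le \bo(G\setminus V(C))+3$.
\end{lem}

\begin{proof}
  Let $C=v_1v_2\ldots v_kv_1$. Choose three orderings of $V(G)$ as
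  follows:
  \begin{itemize}
  \item $\sigma_1$ starts with $v_3,v_5,v_7,\ldots$ and ends with the
    vertices of $N[v_1]$;
  \item $\sigma_2$ starts with $v_4,v_6,v_8,\ldots$ and ends with the
    vertices of $N[v_2]$;
  \item $\sigma_3$ starts with $v_k,v_{k-1},\ldots,v_3$.
  \end{itemize}
  The initial lists of $\sigma_1$ and $\sigma_2$ run over the indices
  smaller than $k$, and may be empty. Since $C$ has no chord, they
  avoid $N[v_1]$ and $N[v_2]$ respectively, so these orderings exist.

  By Lemma~\ref{lem:ord}, it suffices to separate each $v_i$ from each
  vertex $u\notin N[v_i]$ of $G$. If $i\le 2$, then $u$ precedes all
  of $N[v_i]$ in $\sigma_i$. So let $i\ge 3$, and suppose that no
  ordering separates $u$ and $v_i$. As $v_i\notin N[u]$, in each of
  the three orderings some vertex of $N[u]$ comes before $v_i$.

  In $\sigma_3$, this gives a vertex $v_j\in N[u]$ with $i<j\le k$. In
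  particular $i<k$, so $v_i$ is in the initial list of $\sigma_1$ or
  $\sigma_2$, and that ordering gives a vertex $v_h\in N[u]$ with
  $3\le h\le i-2$. Now $d_G(v_h,v_j)\le 2$, whereas
  \[
    d_C(v_h,v_j)=\min\{j-h,\ k-j+h\}\ge 3.
  \]
  This is impossible, since $C$ is isometric.
\end{proof}

\section{Graphs on surfaces}\label{sec:sur}

Surfaces are compact, connected, and have no boundary. The
\emph{genus} of a surface is its number of handles if it is
orientable, and its number of crosscaps otherwise. Its \emph{Euler
  genus} is 2 minus its Euler characteristic; this is twice the genus
in the first case, and the genus itself in the second.

We need two classical facts about noncontractible cycles
(see~\cite[Chapter~4]{MoTh}), and we include their proofs.

\begin{lem}\label{lem:short}
  In a graph $G$ embedded in a surface, every shortest noncontractible
  cycle $C$ is isometric.
\end{lem}

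\begin{proof}
  Otherwise, choose $x,y\in V(C)$ with $d_G(x,y)<d_C(x,y)$ and with
  $d_G(x,y)$ as small as possible. Let $P$ be a shortest path from $x$
  to $y$ in $G$. No inner vertex $z$ of $P$ lies on $C$, since our
  choice would then give
  \[
    d_C(x,y)\le d_C(x,z)+d_C(z,y)=d_G(x,z)+d_G(z,y)=d_G(x,y).
  \]
  Thus $P$ forms a cycle with each of the two arcs of $C$ between $x$
  and $y$. Both cycles are shorter than $C$, and hence
  contractible. So both arcs are homotopic to $P$ with fixed
  endpoints, which makes $C$ contractible, a contradiction.
\end{proof}

\begin{lem}\label{lem:cut}
  Let $G$ be embedded in a surface $\Sigma$ of genus $g$. Deleting the
  vertices of a noncontractible cycle $C$ from $G$ leaves a graph
  whose components all embed in surfaces of genus less than $g$.
\end{lem}

\begin{proof}
  Cut $\Sigma$ along $C$, and cap each of the one or two resulting
  boundary circles with a disk. Cutting preserves the Euler
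  characteristic, and each disk raises it by one. So we obtain either
  one surface of smaller Euler genus, or two surfaces whose Euler
  genera add up to that of $\Sigma$. In the second case neither is a
  sphere, as $C$ bounds no disk in $\Sigma$.

  Each component of $G\setminus V(C)$ therefore lies in a surface
  $\Sigma'$ of smaller Euler genus than $\Sigma$. If $\Sigma$ is
  orientable, then so is $\Sigma'$, and its genus is less than $g$. If
  $\Sigma$ is not orientable, then the Euler genus of $\Sigma'$ is
  less than $g$, and hence so is its genus.
\end{proof}

The main result now follows from Thomassen's theorem~\cite{Tho86} that
every planar graph has boxicity at most 3.

\begin{thm}\label{th:main}
  Every graph $G$ embeddable in a surface $\Sigma$ of genus $g$,
  orientable or not, satisfies $\bo(G)\le 3g+3$.
\end{thm}

\begin{proof}
  We use induction on $g$. Representations of different components can
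  be placed far apart, so a bound on the boxicity of all components of
  a graph holds for the graph itself. In particular we may take $G$ to
  be connected. Fix an embedding of $G$ in $\Sigma$.

  Suppose that all cycles of $G$ are contractible, as is the case when
  $g=0$. Then the embedding lifts to the universal cover of $\Sigma$,
  which is the sphere or the plane. Hence $G$ is planar and
  $\bo(G)\le 3$.

  Otherwise, let $C$ be a shortest noncontractible cycle. By
  Lemma~\ref{lem:cut} and induction,
  $\bo(G\setminus V(C))\le 3(g-1)+3=3g$. By Lemma~\ref{lem:short} the
  cycle $C$ is isometric, so Lemma~\ref{lem:iso} gives
  $\bo(G)\le 3g+3$.
\end{proof}

The improvement carries over to the application considered
in~\cite{EJ13}. The \emph{adjacency poset} $\calP_G$ has two elements
$v,v'$ for each vertex $v$ of $G$, and its strict relations are $u<v'$
for adjacent vertices $u$ and $v$. Esperet and Joret showed that its
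dimension is at most $2\,\bo(G)+\chi(G)+4$, where $\chi$ is the
chromatic number. With Theorem~\ref{th:main}, this becomes
$\dim(\calP_G)\le 6g+\chi(G)+10$ for graphs on a surface of genus $g$.

\section{Open questions}\label{sec:que}

The constant 3 in Lemma~\ref{lem:iso} cannot be lowered. Indeed, the
complement of a perfect matching on eight vertices has boxicity
4~\cite{Rob69}. Each of its triangles is isometric, and deleting one
leaves $K_5$ minus an edge, which has boxicity 1.

This eight-vertex graph embeds in the torus~\cite{EJ13}, so the
largest boxicity of a toroidal graph is 4, 5, or 6. Which of these is
the right value? Esperet~\cite{Esp17} showed that five dimensions
suffice for graphs embedded in the torus without noncontractible
triangles. To exclude the value 6, it would therefore be enough to
save one dimension when the deleted cycle is a triangle.

\begin{thebibliography}{99}

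\bibitem{CS25} M.~Caoduro and A.~Seb\H{o}, \emph{On the boxicity of
    line graphs and of their complements}, arXiv:2501.05049, 2025.

\bibitem{Esp16} L.~Esperet, \emph{Boxicity and topological
    invariants}, European J. Combin. {\bf 51} (2016), 495--499.

\bibitem{Esp17} L.~Esperet, \emph{Box representations of embedded
    graphs}, Discrete Comput. Geom. {\bf 57} (2017), 590--606.
  arXiv:1512.02381.

\bibitem{EJ13} L.~Esperet and G.~Joret, \emph{Boxicity of graphs on
    surfaces}, Graphs Combin. {\bf 29} (2013), 417--427.
  arXiv:1107.1953.

\bibitem{MM26} A.~Majumder and R.~Mathew, \emph{Boxicity, degeneracy,
    and maximum degree}, arXiv:2612.15225, 2026.

\bibitem{MoTh} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces},
  Johns Hopkins University Press, Baltimore, 2001.

\bibitem{Ola91} S.~Olariu, \emph{An optimal greedy heuristic to color
    interval graphs}, Inform. Process. Lett. {\bf 37} (1991), 21--25.

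\bibitem{Rob69} F.S.~Roberts, \emph{On the boxicity and cubicity of a
    graph}, in: Recent Progress in Combinatorics, Academic Press, New
  York, 1969, 301--310.

\bibitem{SW20} A.~Scott and D.R.~Wood, \emph{Better bounds for poset
    dimension and boxicity}, Trans. Amer. Math. Soc. {\bf 373} (2020),
  2157--2172.

\bibitem{Tho86} C.~Thomassen, \emph{Interval representations of planar
    graphs}, J. Combin. Theory Ser.~B {\bf 40} (1986), 9--20.

\end{thebibliography}

\end{document}
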